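# Sharp Thresholds for Sparse MIMO Radar

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study target detection by the lasso in the MIMO radar model of Strohmer and Friedlander, with and without Doppler. For $N$ resolution cells, $N_R$ receivers and $N_t$ samples per receiver, we prove that $K$ generic targets are located exactly when $K$ is below $K_{\max}=N_RN_t/\log N$ and their signal-to-noise ratios exceed $(\sqrt{\log N}+\sqrt{\log K})^2/(1-K/K_{\max})$. Both thresholds are asymptotically sharp, constants included. We also prove a recovery guarantee of optimal order for fixed scenes, in which neither the locations nor the phases are random.

## 1 Introduction

A MIMO radar probes a scene with several waveforms at once and records the echoes at several antennas. Most resolution cells are empty, so locating the targets is a sparse recovery problem [12]. One observes $y=Ax+w$, where the matrix $A$ is determined by the waveforms and the arrays, $w$ is noise, and only $K$ of the $N$ entries of $x$ are nonzero. A designer needs to know how many targets can be located, and how strong they must be.

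Strohmer and Friedlander [17] gave sufficient conditions for Gaussian waveforms and targets with random locations and phases. Their main theorem concerns the Doppler-free case with $N_T$ transmitters. It states that the lasso finds the support if

$$K\le \frac{c\,N_RN_t}{N_T\log N}\qquad\text{and}\qquad \mathrm{SNR}>200\log N,$$

with an unspecified constant $c$. Their Doppler result, with a misprint corrected as in [7], requires $K\le cN_RN_t/\log N$. Both rest on a theorem of Candès and Plan [3].

Dorsch and Rauhut [7] proved a restricted isometry estimate for this model and found that recovery depends on how the targets are distributed over certain azimuth classes. Their support recovery theorem allows fixed locations. It keeps the random phases and is optimal up to a polylogarithmic factor. Random signs are also assumed in the off-grid analysis [11]. For one antenna and no noise, Pfander and Rauhut [15] treated arbitrary phases by basis pursuit.

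Exact thresholds are known for real Gaussian matrices with independent rows. Wainwright [20] found the sparsity threshold (see also [8]), and the amplitude threshold far below it appears in [10]. The radar matrix is generated by only $N_TN_t$ random variables, and those proofs do not apply to it.

This paper contains two results.

- For the target model of [17] we determine $K_{\max}$ and $\mathrm{SNR}_{\min}$ exactly, proving success on one side of the thresholds and failure on the other. In the Doppler-free case this also removes the factor $N_T$ above. The proof gives sharp thresholds for deterministic incoherent tight frames as well.
- For an arbitrary fixed scene with at most $s$ targets per azimuth class, $N_t\ge Cs\log N$ samples suffice. This removes the random phases from [7] and leaves a single logarithm, which is necessary.

The main difficulty comes from the complex amplitudes. For real signals one can insert the signs of $x$ into the optimality conditions and obtain a linear system. The phases of a complex lasso solution differ from those of $x$, and depend nonlinearly on the matrix, the noise and all other targets. We control this dependence by a gradient estimate for generic scenes and by an expansion in trees for fixed scenes.

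Section 2 describes the model. Sections 3 and 4 treat generic and arbitrary targets, and Section 5 concludes. Appendix A contains probabilistic tools, and Appendix B proves a general threshold theorem for the complex lasso.

### 1.1 Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, $\odot$ for the entrywise product, $e(t)=e^{2\pi it}$, and $\operatorname{sgn}z=z/|z|$. A $\mathcal{CN}(0,\sigma^2)$ variable has $\mathbb E|w|^2=\sigma^2$. A Steinhaus variable is uniform on the unit circle. Logarithms are natural, and $\ell=\log N$.

Limits refer to $N\to\infty$, and "w.h.p." means with probability tending to one. The symbols $o_P$ and $O_P$ denote convergence to zero and boundedness in probability. Constants $C$ may change from line to line.

For a matrix $A$ with columns $A_1,\dots,A_N$ and an index set $S$, let $A_S$ be the column submatrix, and put

$$H=A^*A-I,\qquad H_S=A_S^*A_S-I,\qquad b_j=(H_{kj})_{k\in S}\quad(1\le j\le N).$$

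## 2 Problem formulation and signal model

### 2.1 The sensing matrix

Put $n=N_t$, $m=N_RN_t$ and $N_\beta=N_RN_T$. The antenna spacings $(d_T,d_R)$ are $(1/2,N_T/2)$ or $(N_R/2,1/2)$. For an azimuth $\beta=2a/N_\beta$, $0\le a<N_\beta$, the normalized array manifolds are

$$\mathbf r_\beta=N_R^{-1/2}\big(e(d_R\beta j)\big)_{j=0}^{N_R-1},\qquad \mathbf t_\beta=N_T^{-1/2}\big(e(d_T\beta j)\big)_{j=0}^{N_T-1}.$$

For either spacing, the vectors $\mathbf r_\beta\otimes\mathbf t_\beta$ form an orthonormal Fourier basis of $\mathbb C^{N_\beta}$.

A cell is a triple $k=(\beta,\tau,\nu)$. The delay $\tau$ runs over $\mathbb Z_n$. The Doppler shift is $\nu=0$ in the *Doppler-free case* and runs over $\mathbb Z_n$ in the *Doppler case*. Thus $N=N_\beta n$ or $N=N_\beta n^2$.

Let $\pi_k$ be the cyclic time-frequency shift $(\pi_kg)(l)=e(\nu l/n)g(l-\tau)$, and write $\mathbf r_k,\mathbf t_k$ for the manifolds of cell $k$. The waveforms are the columns of $\Gamma/\sqrt{N_T}$, where $\Gamma\in\mathbb C^{n\times N_T}$ has independent $\mathcal{CN}(0,1)$ entries. The matrix $A\in\mathbb C^{m\times N}$ has columns

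$$A_k=n^{-1/2}\,\mathbf r_k\otimes\pi_k\Gamma\mathbf t_k .$$

We observe $y=Ax+w$ with independent noise $w\sim\mathcal{CN}(0,\sigma^2I)$. Our $A$ is the matrix of [17] divided by $\sqrt m$. The output signal-to-noise ratio defined there is therefore $\mathrm{SNR}_k=|x_k|^2/\sigma^2$.

### 2.2 The target model

Let $S=\operatorname{supp}x$ and $K=|S|\ge1$. In the *generic $K$-sparse model*, $S$ is uniform among the $K$-element sets, and the phases $u_k=\operatorname{sgn}x_k$ are independent Steinhaus variables. The magnitudes are arbitrary positive numbers, which may depend on $S$. The scene, the waveforms and the noise are independent.

### 2.3 The recovery algorithm

The lasso with a deterministic parameter $\lambda>0$ computes

$$\hat x\in\arg\min_{x'}\ \tfrac12\|Ax'-y\|^2+\lambda\|x'\|_1 .$$

The debiased lasso $\tilde x$ is the least squares fit on $\operatorname{supp}\hat x$. We say that the lasso *succeeds* if its minimizer is unique and has support $S$. It *fails* if no minimizer has support $S$.

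Let $\eta(z)=(|z|-\lambda)_+\operatorname{sgn}z$, applied entrywise. A vector $x+h$ is a minimizer exactly when $x+h=\eta(x+\xi)$ with $\xi=A^*w-Hh$. Hence a minimizer with support $S$ exists if and only if some $\xi\in\mathbb C^N$ and $h\in\mathbb C^S$ satisfy

$$\xi_j=A_j^*w-b_j^*h\quad(1\le j\le N),\qquad h_k=\xi_k-\lambda\operatorname{sgn}(x_k+\xi_k)\quad(k\in S),\tag{1}$$

$$|x_k+\xi_k|>\lambda\quad(k\in S),\qquad |\xi_j|\le\lambda\quad(j\notin S).\tag{2}$$

All minimizers have the same residual. So the minimizer is unique if, in addition, $A_S$ is injective and all inequalities in (2) are strict.

## 3 Recovery of generic targets

**Theorem 1.** *Consider the Doppler-free or the Doppler case, with either spacing. Let $N\to\infty$ with $N_t\ge(\log N)^{11}$, and let $x$ follow the generic $K$-sparse model. Fix $\varepsilon\in(0,1)$ and define*

$$K_{\max}=\frac{N_RN_t}{\log N},\qquad \mathrm{SNR}_{\min}=\frac{\big(\sqrt{\log N}+\sqrt{\log K}\big)^2}{1-K/K_{\max}} .$$

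*(a) Suppose $\sigma>0$, $K\le(1-\varepsilon)K_{\max}$, and $\mathrm{SNR}_k\ge(1+\varepsilon)\mathrm{SNR}_{\min}$ for all $k\in S$. Then w.h.p. the lasso with*

$$\lambda=(1+\varepsilon)^{1/4}\,\sigma\sqrt{\frac{\log N}{1-K/K_{\max}}}$$

*succeeds, and $\|\tilde x-x\|\le2\sigma\sqrt{K+\log N}$.*

*(b) Suppose $\sigma>0$, $K\le(1-\varepsilon)K_{\max}$, and $\mathrm{SNR}_k\le(1-\varepsilon)\mathrm{SNR}_{\min}$ for all $k\in S$. Then, for every choice of $\lambda$, the lasso fails w.h.p.*

*(c) Suppose $(1+\varepsilon)K_{\max}\le K=O(K_{\max})$. Then, for every choice of $\lambda$, of $\sigma\ge0$ and of the magnitudes, the lasso fails w.h.p.*

**Remark.**

(i) The assumption $N_\beta\le N_t^2$ made in [17] gives $N\le N_t^4$. It therefore implies our condition on $N_t$ for large $N$.

(ii) The gain in the Doppler-free case cannot be obtained by tracking constants in [3], which requires $K\le cN/(\|A\|^2\log N)$. By Lemma 2 below, $\|A\|^2$ is at least the maximum of $N_t$ independent exponential variables. For fixed arrays, that condition thus stops at order $N_t/\log^2N_t$, whereas $K_{\max}$ has order $N_t/\log N_t$.

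(iii) Part (a) places no limit on the dynamic range. The factor $(1-K/K_{\max})^{-1}$ is the exact cost of interference between targets.

We will verify the hypotheses of Theorem 10 in Appendix B. This requires estimates for the operator norm, the coherence and the submatrix $A_S$. The assumptions of Theorem 1 are in force throughout this section.

In the Doppler-free case, apply the unitary Fourier transform in time. This changes neither the lasso nor the law of the noise. The rows of $A$ then split into blocks $A^{(\omega)}$, $\omega\in\mathbb Z_n$, with columns

$$A^{(\omega)}_k=n^{-1/2}e(-\omega\tau_k/n)\,(\gamma_\omega\mathbf t_k)\,\mathbf r_k ,\tag{3}$$

where the $\gamma_\omega$ are independent standard complex Gaussian row vectors of length $N_T$.

**Lemma 2.** *In the Doppler case, $AA^*=\|\Gamma\|_F^2I$. In the Doppler-free case, $AA^*$ is block diagonal with blocks $\|\gamma_\omega\|^2I$, and w.h.p. $\|A\|^2\le2N_T+4\ell$.*

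*Proof.* Since the $\mathbf r_\beta\otimes\mathbf t_\beta$ form an orthonormal basis,

$$AA^*=I\otimes\frac1n\sum_\pi\pi\Gamma\Gamma^*\pi^*,$$

where $\pi$ runs over the shifts in the grid. Averaging over all $n^2$ time-frequency shifts maps a matrix $X$ to $(\operatorname{tr}X/n)I$. Averaging over the $n$ translations keeps its diagonal in the Fourier basis. This proves both identities.

Finally, $\mathbb Ee^{\|\gamma_\omega\|^2/2}=2^{N_T}$, so

$$\mathbb P(\|\gamma_\omega\|^2>t)\le e^{N_T-t/2}.\tag{4}$$

A union bound completes the proof. ∎

**Lemma 3.** *W.h.p., for all $i,j$,*

$$|H_{ij}|\le\ell^{-3},\qquad \Big|(H^2)_{ij}-\frac Nm\delta_{ij}\Big|\le\frac Nm\,\ell^{-3}.$$

*Proof.* The inner product $A_i^*A_j=n^{-1}(\mathbf r_i^*\mathbf r_j)\,\mathbf t_i^*\Gamma^*\pi_i^*\pi_j\Gamma\mathbf t_j$ is a Gaussian quadratic form. For a standard complex Gaussian vector $g$, the form $g^*Xg$ has mean $\operatorname{tr}X$, and its covariance with $g^*Yg$ is $\operatorname{tr}XY^*$. Distinct shifts are orthogonal in the trace inner product. Therefore

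$$\mathbb EH_{ij}=0,\qquad \mathbb E|H_{ij}|^2=\frac{|\mathbf r_i^*\mathbf r_j|^2}{n},\qquad \mathbb EH_{kj}\overline{H_{lj}}=0\ \text{ if }\pi_k\ne\pi_l.\tag{5}$$

Lemma 7(a) gives $\max|H_{ij}|\le C\ell/\sqrt n$ w.h.p.

Put $G=A^*A$, so that $H^2=G^2-I-2H$. In the Doppler case $G^2=\|\Gamma\|_F^2G$. Here $\|\Gamma\|_F^2=(N/m)(1+O(\ell/\sqrt n))$ w.h.p., and $N/m=nN_T\ge n$.

In the Doppler-free case $N/m=N_T$, and Lemma 2 gives

$$(G^2)_{ij}=\frac{\mathbf r_i^*\mathbf r_j}{n}\sum_\omega\|\gamma_\omega\|^2\,\overline{\gamma_\omega\mathbf t_i}\;\gamma_\omega\mathbf t_j\;e\big(\omega(\tau_i-\tau_j)/n\big).$$

This polynomial of degree four has mean $(N_T+1)\delta_{ij}$. Its summands are independent, so its variance is at most $CN_T^2/n$, and Lemma 7(a) applies again.

In both cases, w.h.p., $(H^2)_{ij}=(N/m)(\delta_{ij}+O(\ell^2/\sqrt n))$ for all $i,j$. Now use $n\ge\ell^{11}$. ∎

In the Doppler-free case a few frequencies carry unusually large power, and they can produce eigenvalues of $H_S$ that are not small. The next lemma shows that these have little effect on the vectors $b_j$.

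**Lemma 4.** *Let $K=O(m/\ell)$. Then:*

*(a) w.h.p., $|b_i^*b_j-(K/m)\delta_{ij}|\le\ell^{-2}$ for all $i,j$;*

*(b) $\|H_S\|=O_P(1)$, and w.h.p. $H_S\succeq-\frac12I$;*

*(c) if $D$ is diagonal, $\|D\|\le1$, and $(S,D)$ is independent of $\Gamma$, then $\max_j\|H_SDb_j\|=o_P(\ell^{-1/2})$.*

*Proof.* Put $p=K/N$, and condition on a matrix satisfying Lemma 3. The sum $b_i^*b_j=\sum_{k\in S}H_{ik}H_{kj}$ has mean $p(H^2)_{ij}=(K/m)\delta_{ij}+O(\ell^{-4})$. Its terms are at most $\ell^{-6}$ in modulus. Their second moments add up to at most $p\ell^{-6}(H^2)_{jj}\le C\ell^{-7}$. Bernstein's inequality holds for sampling without replacement [13, Theorem 4], and bounds the deviation by $C\ell^{-3}$ with probability $1-O(N^{-3})$. This proves (a).

Lemma 3 also gives $p\max_j\|A^*A_j\|^2\le C/\ell$, so Lemma 8 applies to $A$. In the Doppler case $p\|A\|^2=O(1/\ell)$ w.h.p. Hence $\|H_S\|=o_P(1)$, and (b) and (c) follow.

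Consider the Doppler-free case. Here $p\le C/(\ell N_T)$, so Lemmas 2 and 8 give $\|H_S\|=O_P(1)$. Let

$$\Omega=\{\omega:\|\gamma_\omega\|^2>\sqrt\ell\,N_T\}.$$

By (4) and Markov's inequality, $|\Omega|\le ne^{-\sqrt\ell/4}$ w.h.p. For $\omega\in\Omega$ and large $N$ we have $N_T\le\|\gamma_\omega\|^2/4$. The bound of Lemma 2 then gives $N_T\le\|\gamma_\omega\|^2\le8\ell$.

Let $B$ consist of the row blocks with $\omega\notin\Omega$, and write $A^*A=B^*B+Q$. By (3), $|Q_{ij}|\le8\ell e^{-\sqrt\ell/4}$. Since $AA^*$ is diagonal, $\|B^*B_j\|\le\|A^*A_j\|$. Also $p\|B\|^2\le C\ell^{-1/2}$. Lemma 8 applied to $B$ yields

$$\|H_S-Q_S\|=o_P(1),\tag{6}$$

where $Q_S$ is the principal submatrix on $S$. As $Q_S\succeq0$, this proves (b).

For (c), use (3) to write

$$A_S^{(\omega)}Db_j=n^{-1/2}(I\otimes\gamma_\omega)V_{\omega,j},\qquad V_{\omega,j}=\sum_{k\in S}D_{kk}H_{kj}\,e(-\omega\tau_k/n)\,\mathbf r_k\otimes\mathbf t_k .$$

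Condition on $(S,D)$ only. Terms with different azimuths are orthogonal, and terms with different delays are uncorrelated by (5). Since $\sum_\beta\mathbf r_\beta\mathbf r_\beta^*=N_TI$,

$$\mathbb E\|V_{\omega,j}\|^2\le\frac1n\sum_{k=1}^N|\mathbf r_k^*\mathbf r_j|^2=N_T .$$

By Lemma 7(a), w.h.p. $\|V_{\omega,j}\|^2\le C\ell^2N_T$ for all $\omega,j$. Thus

$$\|Q_SDb_j\|^2\le\|A_S\|^2\sum_{\omega\in\Omega}\|A^{(\omega)}_SDb_j\|^2\le C\|A_S\|^2\ell^4e^{-\sqrt\ell/4}.$$

Together with (6) and (a), this proves (c). ∎

**Proof of Theorem 1.** Let $\kappa=K/m$. By Lemmas 3 and 4, hypotheses (H1)–(H3) of Theorem 10 hold with probability as close to one as we wish, provided $C_0$ and $N$ are large. For each fixed $C_0$, Lemma 4(c) gives (H4) w.h.p., with a deterministic rate. Theorem 10 applies to every sequence of realizations of $(\Gamma,S)$ in these events. It remains to check its numerical conditions.

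Put $q=K/K_{\max}=\kappa\ell$ and $\lambda_0=\sigma\sqrt{\ell/(1-q)}$, the latter when $q<1$. With $\rho$ as in Theorem 10,

$$\rho^2\ell=\sigma^2\ell+q\lambda^2,\qquad \sigma\sqrt{\mathrm{SNR}_{\min}}=\lambda_0\Big(1+\sqrt{\log K/\ell}\Big).$$

(a) Let $a=(1+\varepsilon)^{1/4}$, so that $\lambda=a\lambda_0$. Then

$$\rho^2\ell/\lambda^2=(1-q)a^{-2}+q\le1-\varepsilon(1-a^{-2}).$$

Moreover $|x_k|\ge a\lambda(1+\sqrt{\log K/\ell})\ge a\lambda+\rho\sqrt{\log K}$. So Theorem 10(a) applies.

On success, $\tilde x_S-x_S=(A_S^*A_S)^{-1}A_S^*w$. Given $(\Gamma,S)$, the right side is Gaussian with covariance at most $2\sigma^2I$. Its norm is w.h.p. at most $\sqrt2\sigma(\sqrt K+\sqrt\ell)$, which gives the error bound.

(b) Let $\delta>0$ be small, and suppose $\rho\sqrt\ell<(1+\delta)\lambda$. Then $\sigma^2\ell\le(1-q)(1+3\delta/\varepsilon)\lambda^2$. With $a=(1+3\delta/\varepsilon)^{-1/2}$, this gives $\lambda\ge a\lambda_0$ and $\rho\sqrt\ell\ge a\lambda_0$. Hence

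$$(1-\delta)\lambda+\rho\sqrt{\log K}\ge(1-\delta)a\,\sigma\sqrt{\mathrm{SNR}_{\min}}\ge\max_k|x_k|,$$

if $\delta$ is small enough in terms of $\varepsilon$. So one of the two conditions of Theorem 10(b) always holds.

(c) Here $\rho^2\ell\ge(1+\varepsilon)\lambda^2$, and Theorem 10(b) applies. ∎

## 4 Recovery of arbitrary targets

In this section $(d_T,d_R)=(1/2,N_T/2)$, as in [7]. Following that paper, we put two cells in the same *azimuth class* if their azimuth indices are congruent modulo $N_R$. Only the waveforms and the noise are random.

**Theorem 5.** *There is an absolute constant $C$ such that the following holds, with or without Doppler. Let $x\ne0$ be any fixed scene with at most $s$ targets in each azimuth class. Let $\varepsilon\in(0,1)$ and $L=\lceil\log(2N/\varepsilon)\rceil$. If*

$$N_t\ge CsL,\qquad \lambda\ge C\sigma\sqrt L,\qquad \min_{k\in S}|x_k|\ge2\lambda,$$

*then with probability at least $1-\varepsilon$ the lasso succeeds and $\|\hat x-x\|_\infty\le2\lambda$.*

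**Remark.**

(i) For targets spread evenly over the classes, the first condition reads $N_RN_t\ge CKL$.

(ii) The order $s\log N$ is optimal. In the regime of Theorem 1, a generic scene with $K=\lceil2K_{\max}\rceil$ has w.h.p. at most $3N_t/\log N$ targets per class. By Theorem 1(c) and averaging, there are fixed scenes of this kind, with arbitrarily large magnitudes, on which the lasso fails w.h.p.

For this spacing, $\mathbf r_\beta$ is constant on each class, and the vectors of different classes are orthogonal. Within a class the $\mathbf t_\beta$ are orthonormal, so the vectors $\Gamma\mathbf t_\beta$ are independent. The lasso therefore splits into $N_R$ problems in $\mathbb C^n$. Each has noise $\mathcal{CN}(0,\sigma^2I)$ and columns

$$A_k=n^{-1/2}\pi_kg_{c(k)},\tag{7}$$

where the $g_c$ are independent standard complex Gaussian vectors and the pairs $(c(k),\pi_k)$ are distinct.

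The next lemma extends a counting argument of Pfander and Rauhut [15], in the tradition of [4], from walks with one waveform to trees with several waveforms. Tree expansions of nonlinear iterations were used for matrices with independent entries in [2].

**Lemma 6.** *Consider any family of columns of the form (7). Let $\mathcal G$ be a rooted tree or a rooted cycle with $M\ge2$ edges, each oriented arbitrarily. Label the root by a fixed index $j$, and the other vertices by indices from a set $T$ with $|T|\le n/\alpha$. Write $e^-,e^+$ for the labels of the tail and head of an edge $e$. If $\alpha\ge2\mathrm eM$, then*

$$\sum_{\text{labelings}}\Big|\mathbb E\prod_{e}H_{e^-e^+}\Big|\le(2\mathrm eM/\alpha)^{M/2}.$$

*Proof.* By Wick's formula the expectation is a sum over permutations of the edges. The factors are centered, so only permutations without fixed points occur. A cycle $(e_1,\dots,e_v)$ of the permutation contributes the factor

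$$n^{-v}\operatorname{tr}\Big(\prod_{i=1}^v\pi_{e_i^-}^*\pi_{e_i^+}\Big)\prod_{i=1}^v\mathbf 1\{c(e_i^+)=c(e_{i+1}^-)\},\qquad e_{v+1}=e_1 .$$

This has modulus at most $n^{1-v}$. It vanishes unless the pairs $(\tau,\nu)$ of the heads and of the tails have the same sum in $\mathbb Z_n^2$.

Suppose $\mathcal G$ is a tree. Order its edges away from the root, and label the new endpoint of each edge in turn. When we reach the last edge of a permutation cycle, all other endpoints in that cycle are already labeled, and the new vertex occurs in it exactly once. Its shift is determined by the sum condition. Its waveform is determined by an indicator, because $v\ge2$. So there is at most one admissible label.

A permutation with $M-r$ cycles thus admits at most $(n/\alpha)^r$ labelings with nonzero contribution, each of modulus at most $n^{-r}$. If $\mathcal G$ is a cycle, delete one edge and argue on the remaining tree. There is one vertex fewer to label and at most one constraint is lost, so the same count holds.

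There are no fixed points, so $r\ge M/2$. The number of permutations with $M-r$ cycles is the $r$th elementary symmetric function of $1,\dots,M-1$. It is at most $(M^2/2)^r/r!\le(\mathrm eM)^r$. The sum is therefore at most

$$\sum_{r\ge M/2}(\mathrm eM/\alpha)^r\le2(\mathrm eM/\alpha)^{M/2}\le(2\mathrm eM/\alpha)^{M/2}.\qquad∎$$

**Proof of Theorem 5.** Scale so that $\lambda=1$. Set

$$\vartheta=\tfrac1{50},\qquad\delta=\frac{\vartheta}{8\mathrm e},\qquad C=\frac{16\mathrm e}{\delta^2},\qquad s_0=\Big\lfloor\frac n{CL}\Big\rfloor,\qquad\alpha=\frac n{2s_0}.$$

For $M\le4L$, the bound in Lemma 6 is at most $\delta^M$. Work in one class, and let $S$ now denote its at most $s_0$ targets.

*Step 1: a power series.* In distribution, the noise equals $\sigma\sqrt{n/s_0}$ times the sum of $s_0$ additional columns of the form (7), each with its own independent waveform. Let $T$ consist of $S$ and these new indices, so that $|T|\le n/\alpha$.

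For a new index $k$, define the constant function $h_k=-\sigma\sqrt{n/s_0}$. Its modulus is at most $\sigma\sqrt{2CL}\le1$. For $k\in S$ and $|z|<1$, put

$$h_k(z)=z-\operatorname{sgn}(x_k+z)=z-\operatorname{sgn}(x_k)\,(1+z/x_k)^{1/2}(1+\bar z/\bar x_k)^{-1/2}.$$

Since $|x_k|\ge2$, every coefficient of $h_k$ as a power series in $z,\bar z$ has modulus at most one. In particular, the coefficient of $z$ is $1-1/(2|x_k|)$.

Equation (1) is the case $t=1$ of

$$\xi_j(t)=-t\sum_{k\in T}H_{jk}h_k(\xi_k(t)).\tag{8}$$

Regarding $t$ as a real formal variable, (8) has a unique solution $\xi_j(t)=\sum_{v\ge1}\xi_j^{(v)}t^v$.

*Step 2: bounds on the coefficients.* Iterating (8) writes $\xi_j^{(v)}$ as a sum over trees with $v$ edges. The root has one child. Every other vertex has an ordered list of plain children and an ordered list of conjugated children. The generating function of these trees satisfies $Y=t(1-Y)^{-2}$. At $t=1/8$ the right side maps $[0,1/2]$ into itself, so there are at most $8^v$ such trees.

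Each tree contributes a sum $Z$ over labelings by $T$. Each summand is a product of $v$ entries of $H$, times a deterministic weight of modulus at most one. Conjugating an entry only reverses its edge.

For $v\le L$, take $p=\lceil L/v\rceil$. Then $|Z|^{2p}$ is a sum of the same kind, on the tree formed by joining $2p$ copies at the root. This tree has $2pv\in[2L,4L]$ edges. Lemma 6 gives $\|Z\|_{L^{2p}}\le\delta^v$, and hence $\|\xi_j^{(v)}\|_{L^{2p}}\le(8\delta)^v$. By Markov's inequality,

$$\mathbb P\big(|\xi_j^{(v)}|>\vartheta^v\big)\le \mathrm e^{-2L}.$$

The cycle case of Lemma 6 gives $\mathbb E(H_{S\cup\{j\}}^{2L})_{jj}\le\delta^{2L}$. Summing over $j\in S$ yields $\mathbb E\|H_S\|^{2L}\le|S|\delta^{2L}$. Jensen's inequality for the spectral measure at $j$ yields $\mathbb E\|b_j\|^{2L}\le\delta^{2L}$.

Take a union bound over all classes. Outside an event of probability at most $N(L+2)\mathrm e^{-2L}\le\varepsilon$, we have, for every cell $j$,

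$$|\xi_j^{(v)}|\le\vartheta^v\quad(v\le L),\qquad\|H_S\|\le\tfrac12,\qquad\|b_j\|\le\tfrac12.\tag{9}$$

*Step 3: the exact solution.* Assume (9), and put $\xi'_j=\sum_{v\le L}\xi_j^{(v)}$. Then $|\xi'_j|\le2\vartheta$. For $k\in S$, let $h'_k$ be the sum of the coefficients of $t^0,\dots,t^{L-1}$ in $h_k(\xi_k(t))$. By (8), $\xi'_j=A_j^*w-b_j^*h'$.

The series $h_k(\sum_{v\le L}\xi_k^{(v)}t^v)$ has the same first $L$ coefficients. It is dominated coefficientwise by $(1-\sum_{v\ge1}\vartheta^vt^v)^{-2}$, which equals $4$ at $t=1/(3\vartheta)$. Hence $|h_k(\xi'_k)-h'_k|\le4(3\vartheta)^L$.

The map $\Phi(h)=\eta(x_S+A_S^*w-H_Sh)-x_S$ is a contraction with constant $1/2$. Since $|x_k+\xi'_k|>1$, we have $\Phi(h')_k=h_k(\xi_k')$. The fixed point $h$ of $\Phi$ therefore satisfies

$$\|h-h'\|\le2\|\Phi(h')-h'\|\le8\sqrt N(3\vartheta)^L\le8(3\sqrt{\mathrm e}\,\vartheta)^L\le0.8 .$$

So $\xi_j=A_j^*w-b_j^*h$ obeys $|\xi_j|\le2\vartheta+0.4<1$ for every cell $j$. As $|x_k|\ge2$, conditions (1) and (2) hold with strict inequalities, and $|h_k|\le2$. Finally, $A_S$ is injective by (9). ∎

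## 5 Conclusion

For generic scenes, the lasso in sparse MIMO radar has a sharp transition, given by explicit formulas for $K_{\max}$ and $\mathrm{SNR}_{\min}$. Up to constants, the same performance holds for every fixed scene that is spread evenly over the azimuth classes.

Theorem 1 is asymptotic. Theorem 5 covers one of the two spacings, and its constant has not been optimized. The failure statements concern the support of the lasso minimizer itself, and other algorithms may tolerate more targets. For instance, noiseless basis pursuit reaches linear sparsity on random supports for subsampled bounded unitary matrices [5]. We do not know whether an analogous result holds for detection in noise with the Doppler-free radar matrix.

## Appendix A

We first state three known inequalities.

**Lemma 7.**

*(a) (Hypercontractivity [14, Chapter 5].) A scalar or Hilbert space valued polynomial $Z$ of degree at most $d$ in Gaussian variables satisfies $\|Z\|_{L^p}\le p^{d/2}\|Z\|_{L^2}$ for $p\ge2$. Hence any $N^2$ such polynomials w.h.p. all satisfy $\|Z\|\le C_d\ell^{d/2}\|Z\|_{L^2}$.*

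*(b) (Maurey–Pisier [16].) Let $F$ be a Lipschitz function of independent variables, each a standard Gaussian or a uniform angle. For $p\ge2$,*

$$\|F-\mathbb EF\|_{L^p}\le C\sqrt p\,\|\nabla F\|_{L^p}.$$

*In particular, $\mathbb P(|F-\mathbb EF|>t)\le2\exp(-ct^2/\operatorname{Lip}(F)^2)$.*

*(c) (Matrix Chernoff [19, Theorem 5.1.1].) For independent positive semidefinite $N\times N$ matrices with $\|Y_k\|\le R$, and any $\theta>0$,*

$$\mathbb E\Big\|\sum Y_k\Big\|\le e^\theta\Big\|\sum\mathbb EY_k\Big\|+\frac{R\ell}\theta .$$

In (b), angles reduce to the Gaussian case because a uniform angle is a Lipschitz image of a Gaussian variable.

The next lemma follows the decoupling approach of [18, 6]. Letting $\theta$ grow allows an arbitrary constant in the hypothesis on the columns.

**Lemma 8.** *Let $B$ be a deterministic matrix with $N$ columns, let $S$ be a uniform $K$-element set, and put $p=K/N$. Suppose that*

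$$\max_{i,j}|B_i^*B_j-\delta_{ij}|=O(1/\ell),\qquad p\max_j\|B^*B_j\|^2=O(1/\ell).$$

*If $p\|B\|^2=O(1)$, then $\|B_S^*B_S-I\|=O_P(1)$. If $p\|B\|^2=o(1)$, then $\|B_S^*B_S-I\|=o_P(1)$.*

*Proof.* It suffices to treat the off-diagonal part $F$ of $B^*B$. Let $R,R'$ be independent diagonal matrices with independent Bernoulli($p$) entries. The rank of $R$ has median $K$, and norms of principal submatrices increase with the index set. So the tail probabilities for the submatrix of $F$ on $S$ are at most twice those for $RFR$.

Put $Y=\mathbb E\|RFR\|$. If $P$ is a uniformly random coordinate projection, then $F=4\mathbb E\,PF(I-P)$. This gives $Y\le4\mathbb E\|RFR'\|$. Conditionally on $R$, Lemma 7(c) yields

$$\mathbb E_{R'}\|RFR'\|^2\le e^\theta p\|RF\|^2+\frac\ell\theta\max_j\|RF_j\|^2 .$$

For the first term, $\|RF\|\le2\|BR\|\|B\|$ and $\|BR\|^2\le2+\|RFR\|$. For the second, apply Lemma 7(c) with $\theta=1$ to the diagonal matrices $R_{kk}\operatorname{diag}(|F_{kj}|^2)_j$. This gives $\mathbb E\max_j\|RF_j\|^2\le C/\ell$. Thus

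$$Y^2\le Ce^\theta p\|B\|^2(2+Y)+C/\theta .$$

Take $\theta=1$ for the first claim, and let $\theta\to\infty$ slowly for the second. ∎

The lower bound in the next lemma combines a second moment estimate with concentration, a device due to Frieze [9].

**Lemma 9.** *Let $X_j$, $j\in U$, with $1\le|U|\le N$, be linear combinations of independent variables, each $\mathcal{CN}(0,1)$ or Steinhaus. Let $\rho^2=O(1/\ell)$. All error terms below are uniform in the indices.*

*(a) If $\mathbb E|X_j|^2\le\rho^2+o(1/\ell)$, then $\max_j|X_j|\le\rho\sqrt{\log|U|}+o_P(1)$.*

*(b) If $\mathbb EX_i\overline{X_j}=\rho^2\delta_{ij}+o(1/\ell)$ and all coefficients of Steinhaus variables are $o(1/\ell)$, then $\max_j\operatorname{Re}X_j\ge\rho\sqrt{\log|U|}-o_P(1)$.*

*Proof.* Passing to subsequences, assume $\rho^2\ell\to v$ and $\log|U|/\ell\to a$. For either type of variable $\zeta$, the quantity $\log\mathbb Ee^{\operatorname{Re}(c\zeta)}$ is at most $|c|^2/4$. It equals $|c|^2/4$ in the Gaussian case and $|c|^2/4+O(|c|^4)$ in the Steinhaus case. Hence every such linear combination satisfies

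$$\mathbb P(\operatorname{Re}X>t)\le\exp(-t^2/\mathbb E|X|^2),\qquad t>0.\tag{10}$$

A union bound over $j$ and over $\lceil\ell\rceil$ equally spaced directions proves (a).

Part (b) is trivial if $va=0$, since each $X_j$ is $o_P(1)$. Otherwise fix $0<t<\sqrt{va}$. For every real $\theta$, uniformly in $j$,

$$\ell^{-1}\log\mathbb Ee^{\theta\ell\operatorname{Re}X_j}\to\theta^2v/4 .$$

The Gärtner–Ellis theorem gives $\mathbb P(\operatorname{Re}X_j>t)=N^{-t^2/v+o(1)}$. By (10) applied to $X_i+X_j$, two given distinct indices both exceed $t$ with probability at most $N^{-2t^2/v+o(1)}$.

The number $Z$ of exceedances therefore satisfies $\mathbb EZ\to\infty$ and $\mathbb EZ^2\le N^{o(1)}(\mathbb EZ)^2$. So $\mathbb P(Z>0)\ge N^{-o(1)}$.

The function $F=\max_j\operatorname{Re}X_j$ is $O(\ell^{-1/2})$-Lipschitz. Hence $\mathbb P(|F-\mathbb EF|>\epsilon)\le2N^{-c\epsilon^2}$ for each $\epsilon>0$. The two estimates force $\liminf\mathbb EF\ge t$, and concentration gives (b). ∎

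## Appendix B

We prove a sharp, complex counterpart of [3, Theorem 1.3]. Consider a sequence of problems $y=Ax+w$ in which the matrix $A$, the support $S$, the magnitudes $|x_k|$, and the parameters $\sigma\ge0$ and $\lambda>0$ are deterministic. Assume $1\le K\le N/2$. The phases $u_k=e^{i\phi_k}$ are independent Steinhaus variables, and $w\sim\mathcal{CN}(0,\sigma^2I)$ is independent of them.

**Theorem 10.** *For each $C_0\ge1$ there is a function $f:[0,\infty)\to[-1,1]$ with the following property. Put $D=\operatorname{diag}(f(|x_k|/\lambda))_{k\in S}$. Suppose that, for some $0\le\kappa\le C_0/\ell$,*

- *(H1) $\max_{i,j}|H_{ij}|\le\ell^{-2}$;*
- *(H2) $\max_{i,j}|b_i^*b_j-\kappa\delta_{ij}|\le\ell^{-2}$;*
- *(H3) $-\frac12I\preceq H_S\preceq C_0I$;*
- *(H4) $\max_j\|H_SDb_j\|=o(\ell^{-1/2})$.*

*Let $\rho^2=\sigma^2+\kappa\lambda^2$, and fix $\delta\in(0,1)$.*

*(a) If $\rho\sqrt\ell\le(1-\delta)\lambda$ and $\min_{k\in S}|x_k|\ge(1+\delta)\lambda+\rho\sqrt{\log K}$, the lasso succeeds w.h.p.*

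*(b) If $\rho\sqrt\ell\ge(1+\delta)\lambda$ or $\max_{k\in S}|x_k|\le(1-\delta)\lambda+\rho\sqrt{\log K}$, the lasso fails w.h.p.*

The proof shows that the solution of (1) is uniformly close to a linear function of $(u,w)$. The remainder is odd, hence centered, and its gradient is small. Concentration of odd Lipschitz maps is also used, for a different purpose, in [5].

*Proof.* Scale so that $\lambda=1$. We pass to subsequences freely. Constants depend only on $C_0$. By (H2), $\|b_j\|\le C\ell^{-1/2}$.

*Step 1: large noise.* Suppose $\sigma\sqrt\ell>2$, which can occur only in (b). Let $P$ be the orthogonal projection onto the range of $A_S$. The lasso restricted to $S$ has a unique minimizer, which depends only on $(x,Pw)$. The correlations of its residual with the columns have the form $v_j+A_j^*(I-P)w$, with $v$ independent of $(I-P)w$.

By Anderson's inequality [1], shifting a centered Gaussian vector cannot increase the probability of a symmetric convex set. So a minimizer with support $S$ exists with probability at most

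$$\mathbb P\Big(\max_{j\notin S}|A_j^*(I-P)w|\le1\Big).$$

For $j\notin S$, (H3) gives $\|PA_j\|^2\le2\|b_j\|^2=o(1)$. By Lemma 9 after rescaling, the maximum is $(1+o_P(1))\sigma\sqrt\ell$. Hence the lasso fails w.h.p. From now on assume $\sigma\sqrt\ell\le2$.

*Step 2: a smooth system.* Put $c=1/(2C_0(1+2C_0))$. Choose a smooth function $\varphi$ on $[0,\infty)$ with $\varphi(t)=t$ near zero, $\varphi(t)=1$ for $t\ge1$, and $0\le\varphi'\le1+c$. Let $\psi(z)=\varphi(|z|)\operatorname{sgn}z$.

We regard complex vector spaces as real ones, with inner product $\operatorname{Re}(a^*b)$. The Jacobian $\psi'(z)$ is symmetric and Lipschitz in $z$. Its radial and tangential eigenvalues are $\varphi'(|z|)$ and $\varphi(|z|)/|z|$, both in $[0,1+c]$.

For parameters $\theta_k\ge1$, consider the system

$$\xi_j=A_j^*w-b_j^*h,\qquad h_k=\xi_k-\psi\big((x_k+\xi_k)/\theta_k\big)\quad(k\in S).\tag{11}$$

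The Jacobian $J$ of $h$ with respect to $\xi_S$ is symmetric and block diagonal, with $-cI\preceq J\preceq I$. Let $J_+$ be its positive part. By (H3), $I+J_+^{1/2}H_SJ_+^{1/2}\succeq\frac12I$. Therefore

$$(I+H_SJ_+)^{-1}=I-H_SJ_+^{1/2}\big(I+J_+^{1/2}H_SJ_+^{1/2}\big)^{-1}J_+^{1/2}$$

has norm at most $1+2C_0$. Since $\|H_S(J-J_+)\|\le cC_0$, a Neumann series gives

$$\|(I+H_SJ)^{-1}\|=\|(I+JH_S)^{-1}\|\le2+4C_0.\tag{12}$$

By Hadamard's theorem, a smooth self-map of $\mathbb R^d$ with uniformly bounded inverse Jacobian is a diffeomorphism. Apply this to $\xi_S\mapsto\xi_S+H_Sh$. It shows that (11) has a unique solution, which is smooth in $(\phi,w)$. By uniqueness, it is odd under $(u,w)\mapsto(-u,-w)$.

Fix

$$M=2+\sqrt{4+C_0},\qquad\theta_k=\max\{1,|x_k|/M\}.$$

This choice keeps derivatives in the phases bounded, however large the magnitudes are. Let $\xi,h$ solve (11), and put

$$z_k=\psi(x_k/\theta_k)=\varphi(|x_k|)u_k,\qquad d=h+z .$$

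Then $d$ is odd, and

$$\xi_j=A_j^*w+b_j^*z-b_j^*d.\tag{13}$$

*Step 3: a first derivative bound.* A dot denotes the derivative in a unit direction of the underlying angles and standard Gaussian variables. Thus $\|\dot\phi\|\le1$, $\|\dot z\|\le1$ and $\|\dot w\|\le\sigma$. We have $\dot d=J\dot\xi_S+g\odot\dot\phi$, where

$$g_k=-\Big[\psi'\Big(\frac{x_k+\xi_k}{\theta_k}\Big)-\psi'\Big(\frac{x_k}{\theta_k}\Big)\Big]\frac{ix_k}{\theta_k},\qquad|g_k|\le C\min\{1,|\xi_k|\}.$$

Differentiating (13) on $S$ and substituting gives

$$(I+JH_S)\dot d=v,\qquad v:=JA_S^*\dot w+JH_S\dot z+g\odot\dot\phi .\tag{14}$$

By (12), the norms of $v$, $\dot d$ and $\dot\xi_S$ are at most $C$. Then (13) gives $|\dot\xi_j|\le C\ell^{-1/2}$ for every $j$. Since $\xi_j$ is odd, it is centered, and Lemma 7(b) yields

$$\mathbb E|\xi_j|^2\le C/\ell.\tag{15}$$

Put $F_j=\|b_j\odot\xi_S\|$. By (15), $\mathbb EF_j^2\le C\ell^{-2}$. By (H1), $F_j$ is $C\ell^{-2}$-Lipschitz. Hence $\|F_j\|_{L^\ell}\le C/\ell$.

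*Step 4: the remainder is uniformly small.* Let $b$ be $b_j$ or $ib_j$, and put $b'=(I+H_SJ)^{-1}b$. By (14), $\operatorname{Re}(b^*\dot d)=\operatorname{Re}(b'^*v)$. By (12), $\|b'-b\|\le C\|H_SJb\|$. Replacing $b'$ by $b$ and estimating the three terms of $v$, we obtain

$$|\operatorname{Re}(b^*\dot d)|\le C\big(\|H_SJb\|+\sigma\|b\|+F_j\big).\tag{16}$$

Let $J^0$ be the value of $J$ at $\xi_S=0$. Then $\|(J-J^0)b\|\le CF_j$. The $k$th block of $J^0$ has eigenvectors $u_k$ and $iu_k$, and its eigenvalues depend only on $|x_k|$ and $C_0$. Define $f(|x_k|)$ as their mean and $f_1(|x_k|)$ as half their difference, radial minus tangential. This is the function $f$ of the theorem, and

$$(J^0b)(k)=f(|x_k|)\,b(k)+f_1(|x_k|)\,u_k^2\,\overline{b(k)} .$$

The $k$th column of $H_S$ is $b_k$. It follows that

$$\|H_SJb\|\le\|H_SDb_j\|+W_j+CF_j,\qquad W_j=\Big\|\sum_{k\in S}f_1(|x_k|)\,u_k^2\,\overline{H_{kj}}\,b_k\Big\| .$$

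The $u_k^2$ are independent and centered, so $\mathbb EW_j^2\le\|b_j\|^2\max_k\|b_k\|^2\le C\ell^{-2}$. By (H1) and (H3), $W_j$ is $C\ell^{-2}$-Lipschitz. Hence $\|W_j\|_{L^\ell}\le C/\ell$.

Now (16) and (H4) give $\|\nabla(b_j^*d)\|_{L^\ell}=o(\ell^{-1/2})$, uniformly in $j$. Since $b_j^*d$ is centered, Lemma 7(b) yields

$$\mathbb E\max_j|b_j^*d|\le N^{1/\ell}\max_j\|b_j^*d\|_{L^\ell}=o(1).$$

We have proved that

$$\max_j|\xi_j-A_j^*w-b_j^*z|=o_P(1).\tag{17}$$

*Step 5: return to the lasso.* By (17) and Lemma 9(a), $\|\xi\|_\infty\le\sqrt{4+C_0}+o_P(1)$. So w.h.p. $\|\xi\|_\infty\le M-1$. On this event, $\theta_k>1$ implies

$$|x_k+\xi_k|\ge|x_k|-(M-1)\ge\theta_k .$$

Hence $\psi((x_k+\xi_k)/\theta_k)=\psi(x_k+\xi_k)$ for all $k\in S$, and $\xi$ is also the unique solution of (11) with every $\theta_k$ equal to one.

For vectors satisfying (2), that system is the same as (1). So, on this event, a minimizer with support $S$ exists if and only if our $\xi$ satisfies (2).

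If $|x_k|$ stays below one by a fixed amount for some $k\in S$, then (15) shows that (2) is violated w.h.p. This cannot occur in (a). We may therefore assume $\min_{k\in S}|x_k|\ge1-o(1)$. Then $\|z-u\|_\infty=o(1)$, and (17) and Lemma 9(a) give

$$\max_j|\xi_j-\zeta_j|=o_P(1),\qquad\zeta_j:=A_j^*w+b_j^*u .$$

By (H1) and (H2), $\mathbb E\zeta_i\overline{\zeta_j}=\rho^2\delta_{ij}+O(\ell^{-2})$. With $t=\rho\sqrt{\log K}$, Lemma 9 yields

$$\max_{j\notin S}|\xi_j|=\rho\sqrt\ell+o_P(1),\qquad\max_{k\in S}|\xi_k|\le t+o_P(1).\tag{18}$$

Under the hypotheses of (a), conditions (2) thus hold strictly w.h.p., and $A_S$ is injective by (H3). This proves (a). Equation (18) also proves failure whenever $\rho\sqrt\ell\ge1+\delta/2$.

*Step 6: a missed target.* It remains to treat the case $t\le1+\delta/2$ and $\max_k|x_k|\le1-\delta+t$. Choose a set $U\subset S$ with

$$\log|U|=\log K-o(\ell),\qquad\max_j\sum_{k\in U}|H_{kj}|^2=O(\ell^{-2}).$$

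If $K\le\ell^2$, take $U=S$ and use (H1). Otherwise retain each index independently with probability $1/\ell$. Then $|U|\ge K/(2\ell)$ w.h.p. Lemma 7(c) for diagonal matrices bounds the expectation of the maximum by $C\ell^{-2}$. So a suitable set exists.

Remove from $\zeta_j$ the terms containing $u_k$, $k\in U$, and call the result $\zeta'_j$. By Lemma 9(a), $\max_j|\zeta_j-\zeta_j'|=o_P(1)$. The covariances change by $O(\ell^{-2})$.

Condition on $(u_k)_{k\in U}$, and apply Lemma 9(b) to the variables $-\bar u_k\zeta'_k$, $k\in U$. We obtain a random index $k$ with $\operatorname{Re}(-\bar u_k\xi_k)\ge t-o_P(1)$. By (18), this forces $\xi_k=-tu_k+o_P(1)$, and so

$$|x_k+\xi_k|=\big||x_k|-t\big|+o_P(1).$$

Since $-\delta/2-o(1)\le|x_k|-t\le1-\delta$, this is less than one w.h.p. Thus (2) is violated, which proves (b). ∎

**Corollary 11.** *Let $A\in\mathbb C^{m\times N}$, $N\ge2m$, be any deterministic tight frame with unit-norm columns and coherence at most $(\log N)^{-3}$. Under the generic $K$-sparse model, all three conclusions of Theorem 1 hold with*

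$$K_{\max}=\frac{mN}{(N-m)\log N}.$$

*Proof.* Tightness gives $\|A\|^2=N/m$ and $H^2=(N/m-1)I+(N/m-2)H$. The proof of Lemma 4(a) gives (H2) w.h.p. with $\kappa=K(1/m-1/N)$. Lemma 8 gives $\|H_S\|=o_P(1)$, and hence (H3) and (H4). The proof of Theorem 1 now applies with $q=\kappa\ell=K/K_{\max}$. ∎
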